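\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newcommand\Kl{\mathrm{Kl}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Sums of products of Kloosterman sums: a short proof]{A short proof of the bound for sums of products of Kloosterman sums to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Mili\'cevi\'c, Robinson, and Shupe for the correlation of $k$ additive shifts of the Kloosterman sum modulo an odd prime power. The estimate is obtained at full strength and with an explicit constant. We read off the alignment of the shifts from one congruence of polynomials by means of Euler's theorem, and conclude by a one-parameter induction in the manner of Hua.
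\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of products}
Arguments that apply the Cauchy--Schwarz or H\"older inequality to an expression involving Kloosterman sums often depend on the fact that distinct shifts of these sums are nearly independent. For $(a,q)=1$ and $\bm a=(a_1,\dots,a_k)\in(\Z/q\Z)^k$, put
\[
\Kl_2(a;q)=\frac1{\sqrt q}\sum_{\substack{x\bmod q\\(x,q)=1}}e\Big(\frac{x+a\bar x}{q}\Big),\qquad
S(\bm a;q)=\sum_{\substack{x\bmod q\\(x+a_i,q)=1}}\ \prod_{i=1}^k\Kl_2(x+a_i;q).
\]
If $q$ is a power of an odd prime, then $|\Kl_2(a;q)|\leqslant2$, by Weil's theorem \cite{Weil} for primes and by Sali\'e's formula \eqref{salie} for higher powers. The bound to be improved is therefore
\begin{equation}\label{trivial}
|S(\bm a;q)|\leqslant 2^kq.
\end{equation}
For prime $q$, there is square-root cancellation whenever some shift occurs an odd number of times; see Fouvry--Kowalski--Michel \cite{FKM}.

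\subsection{Prime power moduli}
When $q=p^n$ with $n\geqslant 2$, the sum $S(\bm a;q)$ breaks up into exponential sums with phases $2\sum_i\pm\sqrt{x+a_i}$, whose stationary points may be very degenerate. Such sums appear in the work on Kloosterman paths of Ricotta--Royer \cite{RR} and Mili\'cevi\'c--Zhang \cite{MZ}. The latter authors saved a small power of $q$ provided that no two shifts are $p$-adically too close. Recently, Mili\'cevi\'c, Robinson, and Shupe \cite{MRS} raised the exponent of the saving to about $1/\lceil k/2\rceil$ for generic shifts, and gave a bound for all shifts in terms of a new measure of alignment. Our purpose is to give a simpler proof of their theorem.

\subsection{Alignment and the main result}
The following is Definitions 1 and 2 of \cite{MRS}, with the minima and maxima written as quantifiers.

\begin{definition}\label{delta-def}
For $\bm a\in(\Z/p^n\Z)^k$, let $\Delta^\ast(\bm a)$ be the largest integer $1\leqslant r\leqslant n$ such that each nonempty set $J_t=\{i:a_i\equiv t\bmod p\}$ has a partition $J_t=I\sqcup I'$ with $|I|=|I'|$ and
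\begin{equation}\label{aligned}
\sum_{i\in I}a_i^j\equiv\sum_{i\in I'}a_i^j\pmod{p^r}\qquad(1\leqslant j\leqslant|I|).
\end{equation}
If there is no such $r$, let $\Delta^\ast(\bm a)=0$.
\end{definition}

We prove \cite[Theorem 1.1]{MRS} in the following explicit form.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $n,k\geqslant1$, $q=p^n$, and $d=\lceil k/2\rceil$. Then, for all $\bm a\in(\Z/q\Z)^k$,
\[
|S(\bm a;q)|\leqslant 2^kd\,(k!)^4\cdot p^{\,n-\frac{n-\Delta^\ast(\bm a)-1}{d}+1}.
\]
The factor $(k!)^4$ may be omitted if $p>k$.
\end{theorem}

\begin{remark}
We keep from \cite[Lemmata 3.1 and 5.4]{MRS} the idea of viewing the derivatives of the phase as odd power sums of $y_i=\pm(x+a_i)^{-1/2}$, and of comparing $(y_i)$ with $(-y_i)$ by Newton's identities. To get from these power sums to $\Delta^\ast(\bm a)$, the proof in \cite[\S\S3.3--3.4]{MRS} expands around each cluster of shifts, truncates the expansions, and inverts the resulting linear system by evaluating a block determinant. Our main simplification is to replace all of this by one substitution, that of the polynomial \eqref{test} into the congruence \eqref{all-h}.
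\end{remark}

\begin{remark}
We also do not need the class of phases or the stratification of \cite[\S2.4 and \S4]{MRS}. Their place is taken by Lemma~\ref{hua}, a bound for polynomial phases. That lemma is not new. Its method is Hua's \cite{Hua}, with the multiplicities of critical points tracked as in Cochrane--Zheng \cite{CZ}; see Cochrane--Granville \cite{CG} for sharper forms and Rogers \cite{Rogers} for a related $p$-adic van der Corput lemma. We prove it in full. The only facts about exponential sums that we quote are \eqref{trivial} and Sali\'e's formula.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{prelim} records the local expansion of a Kloosterman sum. Section~\ref{align-sec} relates odd power sums to $\Delta^\ast(\bm a)$, and section~\ref{lift-sec} bounds exponential sums with polynomial phases. The theorem is deduced in section~\ref{proof-sec}.

\subsection{Notation}
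From now on, $p$ is an odd prime, $q=p^n$, and
\[ \rho=\ord_p(k!). \]
We fix integer representatives of the shifts $a_i$. The ring of $p$-adic integers is $\Z_p$, and $\overline G$ is the reduction modulo $p$ of $G\in\Z_p[X]$. We put $e(z)=e^{2\pi iz}$, and for $z\in\Z_p$ we define $e(z/q)$ by reducing $z$ modulo $q$. For $\bm y\in(\Z_p^\times)^k$ and $j\in\Z$, we write $s_j(\bm y)=\sum_{i=1}^ky_i^j$.

\section{Preliminaries}\label{prelim}

Let $n\geqslant2$ and $a\in\Z_p^\times$. Sali\'e's formula (\cite{Salie}; see also \cite[Chapter 12]{IK}) states that
\begin{equation}\label{salie}
\Kl_2(a;q)=\varepsilon_q\sum_{b\in\Z_p,\ b^2=a}\Big(\frac bp\Big)^{n}e\Big(\frac{2b}q\Big),
\end{equation}
where $\varepsilon_q=1$ or $i$ according as $q\equiv1$ or $3\pmod 4$.

Since $p$ is odd, the coefficients $\binom{1/2}{j}$ lie in $\Z_p$. Hence, for $w\in p\Z_p$, the binomial series defines a bijection $b\mapsto b(1+w/b^2)^{1/2}$ from the square roots of $a$ to those of $a+w$, and this bijection preserves residues modulo $p$. Writing $y=1/b$, we obtain for any $N\geqslant n$
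\begin{equation}\label{local}
\Kl_2(a+w;q)=\varepsilon_q\sum_{y\in\Z_p^\times,\ y^{-2}=a}\Big(\frac yp\Big)^{n}
e\bigg(\frac2q\sum_{j=0}^{N}\binom{1/2}{j}y^{2j-1}w^j\bigg),
\end{equation}
because the terms with $j>N$ are divisible by $q$.

\section{The alignment argument}\label{align-sec}

The next lemma says that, up to a loss of $\rho$, the least valuation of an odd power sum is at most $\Delta^\ast(\bm a)$ and is already attained in degree at most $k$.

\begin{lemma}\label{align}
Let $x\in\Z$ and $\bm y\in(\Z_p^\times)^k$ satisfy $y_i^{-2}=x+a_i$ for all $i$. Let $r$ be the largest integer $0\leqslant r\leqslant n$ for which
\begin{equation}\label{poly}
\prod_{i=1}^k(Y-y_i)\equiv\prod_{i=1}^k(Y+y_i)\pmod{p^r}
\end{equation}
holds coefficientwise. Then:
\begin{enumerate}
\item\label{lower} $\ord_ps_j(\bm y)\geqslant r$ for every odd $j\geqslant1$;
\item\label{upper} if $r<n$, then $\ord_ps_j(\bm y)\leqslant r+\rho$ for some odd $j$ with $1\leqslant j\leqslant k$;
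\item\label{delta} $r\leqslant\Delta^\ast(\bm a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The congruence \eqref{poly} means that the elementary symmetric polynomials $E_1,\dots,E_k$ take the same values modulo $p^r$ at $\bm y$ and at $-\bm y$. They generate the ring of symmetric polynomials over $\Z_p$, so
\begin{equation}\label{all-h}
\sum_{i=1}^kh(y_i)\equiv\sum_{i=1}^kh(-y_i)\pmod{p^r}\qquad\text{for all }h\in\Z_p[Y].
\end{equation}
Taking $h=Y^j$ gives \eqref{lower}, as $p$ is odd.

If \eqref{upper} fails, then $s_j(\bm y)\equiv s_j(-\bm y)\pmod{p^{r+\rho+1}}$ for all $1\leqslant j\leqslant k$, this being automatic for even $j$. By Newton's identities, each $k!E_j$ is a polynomial in $s_1,\dots,s_k$ with integer coefficients. Thus \eqref{poly} holds modulo $p^{r+1}$, contrary to the choice of $r$.

For \eqref{delta}, we may suppose that $r\geqslant1$. Given a nonempty $J_t$, let $u$ be one of the $y_i$ with $i\in J_t$. An index $i$ lies in $J_t$ exactly when $y_i^2\equiv u^2\pmod p$, so $J_t$ is the disjoint union of
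\[
I=\{i:y_i\equiv u\bmod p\}\quad\text{and}\quad I'=\{i:-y_i\equiv u\bmod p\}.
\]
The multiplicities of the root $u$ on the two sides of \eqref{poly}, reduced modulo $p$, are $|I|$ and $|I'|$. Hence $|I|=|I'|$. Now let $M=\varphi(q)$, and note that $M\geqslant\max(n,2)$. Modulo $q$, the $M$th power of an element of $\Z_p$ is $1$ for a unit and $0$ otherwise. For $j\geqslant 1$, the polynomial
\begin{equation}\label{test}
h(Y)=\big(1-(Y-u)^M\big)\big(Y^{M-2}-x\big)^j
\end{equation}
therefore satisfies, modulo $q$,
\[
h(\pm y_i)\equiv\begin{cases}(y_i^{-2}-x)^j=a_i^j,&\text{if }\pm y_i\equiv u\bmod p,\\0,&\text{otherwise.}\end{cases}
\]
With this $h$, the congruence \eqref{all-h} is precisely \eqref{aligned}. As $t$ was arbitrary, $r\leqslant\Delta^\ast(\bm a)$.
\end{proof}

\section{The lifting argument}\label{lift-sec}

In the following version of Hua's estimate, the degree of $F$ itself is unrestricted.

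\begin{lemma}\label{hua}
Let $d\geqslant1$ and $\tau\geqslant0$ be integers. Let $F,G\in\Z_p[X]$ satisfy $F'=p^\tau G$, where $\overline G$ is nonzero and has degree $m<d$. Then
\[
\bigg|\sum_{z\bmod q}e\Big(\frac{F(z)}q\Big)\bigg|\leqslant\max(m,1)\,p^{\,n-\frac{n-\tau-1}d}.
\]
\end{lemma}

\begin{proof}
The bound is trivial for all $\tau\geqslant n-1$. We argue by downward induction on $\tau$, with $n$ and $d$ fixed. Let $\tau\leqslant n-2$. For $0\leqslant u<p$, let $S_u$ be the part of the sum with $z\equiv u\pmod p$. Write $G_j=G^{(j)}/j!\in\Z_p[X]$.

Put $w=p^{n-\tau-1}$, which is a multiple of $p$. For $j\geqslant2$ we have $j<p^{j-1}$, and so $w^{j-1}/j\in p\Z_p$. Taylor's formula gives
\[
F(z+w)-F(z)=p^{n-1}\sum_{j\geqslant1}G_{j-1}(z)\frac{w^{j-1}}j\equiv p^{n-1}G(z)\pmod q.
\]
Translating $z$ by $w$, we get $S_u=e(G(u)/p)S_u$. Thus $S_u=0$ unless $u$ is a root of $\overline G$.

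Let $u$ be a root of $\overline G$ of multiplicity $\mu\geqslant1$, so that $G_\mu(u)$ is a unit. In
\[ G(u+pX)=\sum_{j\geqslant0}G_j(u)p^jX^j, \]
the coefficient of $X^\mu$ has valuation $\mu$, and all later coefficients have larger valuation. Hence $G(u+pX)=p^\sigma H(X)$ with $0\leqslant\sigma\leqslant\mu$, $H\in\Z_p[X]$, $\overline H\neq0$, and $\deg\overline H\leqslant\mu$. The derivative of $F(u+pX)$ is $p^{\tau+\sigma+1}H(X)$, so the inductive hypothesis applies to this polynomial. Since $\sigma+1\leqslant m+1\leqslant d$, it yields
\[
|S_u|=\frac1p\bigg|\sum_{z\bmod q}e\Big(\frac{F(u+pz)}q\Big)\bigg|
\leqslant\mu\,p^{\frac{\sigma+1}d-1}\,p^{\,n-\frac{n-\tau-1}d}\leqslant\mu\,p^{\,n-\frac{n-\tau-1}d}.
\]
The multiplicities $\mu$ add up to at most $m$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof-sec}

Write $\Delta^\ast=\Delta^\ast(\bm a)$. If $\Delta^\ast\geqslant n-1$, the theorem follows from \eqref{trivial}. We may thus assume that $\Delta^\ast\leqslant n-2$, and in particular that $n\geqslant2$.

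Let $K(x)=\prod_i\Kl_2(x+a_i;q)$ if every $x+a_i$ is prime to $p$, and $K(x)=0$ otherwise. Set $\kappa=2\rho+1$. Since $K$ has period $q$,
\begin{equation}\label{average}
S(\bm a;q)=\frac1q\sum_{x=1}^q\ \sum_{z\bmod q}K(x+p^\kappa z).
\end{equation}
Fix $x$. The inner sum vanishes unless every $x+a_i$ is prime to $p$. In that case we apply \eqref{local}, with $N=n+d$, to each factor of $K(x+p^\kappa z)$ and multiply out. This gives
\begin{equation}\label{expanded}
\bigg|\sum_{z\bmod q}K(x+p^\kappa z)\bigg|\leqslant\sum_{\bm y}\bigg|\sum_{z\bmod q}e\Big(\frac{F_{\bm y}(z)}q\Big)\bigg|,
\end{equation}
where $\bm y$ runs over the at most $2^k$ tuples in $(\Z_p^\times)^k$ with $y_i^{-2}=x+a_i$, and
\[
F_{\bm y}(X)=2\sum_{j=0}^{N}\binom{1/2}js_{2j-1}(\bm y)\,p^{\kappa j}X^j\in\Z_p[X].
\]
As $2(j+1)\binom{1/2}{j+1}=\binom{-1/2}j=(-4)^{-j}\binom{2j}j$, we have
\[
F_{\bm y}'(X)=\sum_{j=0}^{N-1}c_jX^j,\qquad c_j=(-4)^{-j}\binom{2j}js_{2j+1}(\bm y)\,p^{\kappa(j+1)}.
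\]

Fix $\bm y$, and let $r$ be as in Lemma~\ref{align}. By item~\eqref{delta}, $r\leqslant\Delta^\ast<n$. Item~\eqref{upper} then provides an $\ell\geqslant0$ with $2\ell+1\leqslant k$ and $\ord_ps_{2\ell+1}(\bm y)\leqslant r+\rho$. Here $\ell<d$ and $\binom{2\ell}\ell$ divides $k!$, so
\[
\ord_pc_\ell\leqslant r+2\rho+\kappa d.
\]
On the other hand, item~\eqref{lower} shows that
\[
\ord_pc_j\geqslant r+\kappa(d+1)>r+2\rho+\kappa d\qquad(j\geqslant d).
\]
Consequently $F_{\bm y}'=p^\tau G$, where $\overline G$ is nonzero of degree less than $d$, and
\[
\tau=\min_j\ord_pc_j\leqslant r+2\rho+\kappa d\leqslant\Delta^\ast+(4\rho+1)d.
\]
We apply Lemma~\ref{hua} to each term on the right of \eqref{expanded} and insert the result in \eqref{average}, obtaining
\[
|S(\bm a;q)|\leqslant2^kd\,p^{4\rho}\cdot p^{\,n-\frac{n-\Delta^\ast-1}d+1}.
\]
Finally, $p^\rho\leqslant k!$, and $\rho=0$ for $p>k$. This proves the theorem.\qed

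\begin{thebibliography}{MRS26}

\bibitem[CG26]{CG}
T.~Cochrane and A.~Granville, \emph{Mixed character sums modulo prime powers}, preprint (2026), arXiv:2604.02614.

\bibitem[CZ99]{CZ}
T.~Cochrane and Z.~Zheng, \emph{Pure and mixed exponential sums}, Acta Arith. \textbf{91} (1999), no.~3, 249--278.

\bibitem[FKM15]{FKM}
\'E.~Fouvry, E.~Kowalski, and Ph.~Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A \textbf{373} (2015), 20140309.

\bibitem[Hua40]{Hua}
L.-K.~Hua, \emph{On an exponential sum}, J. Chinese Math. Soc. \textbf{2} (1940), 301--312.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[MRS26]{MRS}
D.~Mili\'cevi\'c, C.~Robinson, and C.~Shupe, \emph{Sums of products of Kloosterman sums to prime power moduli}, preprint (2026), arXiv:2608.21346.

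\bibitem[MZ23]{MZ}
D.~Mili\'cevi\'c and S.~Zhang, \emph{Distribution of Kloosterman paths to high prime power moduli} (2023), arXiv:2005.08865.

\bibitem[RR18]{RR}
G.~Ricotta and E.~Royer, \emph{Kloosterman paths of prime powers moduli}, Comment. Math. Helv. \textbf{93} (2018), no.~3, 493--532.

\bibitem[Rog05]{Rogers}
K.~M.~Rogers, \emph{A van der Corput lemma for the $p$-adic numbers}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3525--3534.

\bibitem[Sal32]{Salie}
H.~Sali\'e, \emph{\"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z. \textbf{34} (1932), 91--109.

\bibitem[Wei48]{Weil}
A.~Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
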